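\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\title{Sharper Bounds on Beating Brute Force for $\ell$-Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $\ell$-matroid intersection we must decide whether $\ell$ matroids on $n$ elements have a common basis. Doron-Arad, Kulik and Shachnai showed that for $\ell=3$ this takes $2^{n-5\sqrt n\log n}$ oracle queries, and they gave an algorithm with running time $2^{n-\Omega(\log^2 n)}$.

We raise the lower bound to $2^{n-\frac12\sqrt n\log n-O(\sqrt n)}$. For any fixed $\ell\ge3$ our bound is $2^{n-\frac{\ell-2}{2}N\log n-O(N)}$, where $N=n^{1/(\ell-1)}$. Like the earlier bound, it uses instances in which all matroids but one are partition matroids. We give a deterministic algorithm for all such instances that matches the bound, including the constant $\frac{\ell-2}{2}$.

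We then show that the exponent $1/(\ell-1)$ is optimal on much wider classes. If all matroids but one are represented over a common field, $2^{n-\Omega(N)}$ queries suffice. For $\ell=3$, time $2^{n-\Omega(\sqrt n)}$ suffices whenever one matroid is a partition matroid or is sparse paving. The case of $\ell$ arbitrary matroids remains open. We show that the exchange property behind the known polynomial kernels fails exponentially in that case.
\end{abstract}

\section{Introduction}

A \emph{matroid} on a finite set $E$ is a nonempty family of subsets of $E$, called \emph{independent}, that is closed under taking subsets and in which any independent set can be extended by an element of any larger one. The maximal independent sets are the \emph{bases}, and their common size is the \emph{rank}. A common basis of two matroids can be found in polynomial time \cite{Sch}. With three matroids the problem already contains $3$-dimensional matching.

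\begin{center}
\begin{tabular}{lp{4.6in}}
\toprule
\multicolumn{2}{c}{$\ell$-matroid intersection ($\ell$-MI)}\\
\midrule
\textbf{Instance} & Matroids $M_1,\dots,M_\ell$ on a set $E$ of $n$ elements, with membership oracles.\\
\textbf{Objective} & Determine whether some set is a basis of every $M_i$.\\
\bottomrule
\end{tabular}
\end{center}

Brute force takes about $2^n$ steps. We call $s$ the \emph{saving} of an algorithm whose cost is $2^{n-s}$. Doron-Arad, Kulik and Shachnai \cite{DKS} proved that the best saving for $3$-MI is $\Omega(\log^2 n)$ and, for square $n$, at most $5\sqrt n\log n$. They asked whether either bound can be improved.

\begin{center}
\fbox{\textbf{Question 1:} \emph{How large a saving is possible for $\ell$-matroid intersection?}}
\end{center}

\subsection{Our Results}

Throughout, $\ell\ge3$ is fixed and
\[
d=\ell-1,\qquad N=n^{1/d},\qquad \Lambda(n)=\frac{\ell-2}{2}\,n^{1/d}\log n .
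\]
Our first result is a stronger lower bound. It does not require $n$ to be a perfect power.

\begin{theorem}\label{thm:lower}
Every randomized algorithm for $\ell$-MI makes at least $2^{n-\Lambda(n)-O(N)}$ queries on some instance with $n$ elements. This holds even if two-sided error $1/3$ is allowed, $M_1,\dots,M_{\ell-1}$ are explicitly given partition matroids, and $M_\ell$ is sparse paving.
\end{theorem}

The hard instances of \cite{DKS} also consist of $\ell-1$ partition matroids and one further matroid. For this class we answer Question~1 up to an additive $O(N)$.

\begin{theorem}\label{thm:partition}
If $M_1,\dots,M_{\ell-1}$ are explicitly given partition matroids and $M_\ell$ is arbitrary, then $\ell$-MI can be solved deterministically in time $2^{n-\Lambda(n)+O(N)}$.
\end{theorem}

The main theorem of \cite{DKS} is stated with $5N\log n$ in place of $\Lambda(n)+O(N)$, for every $\ell$. For $\ell\ge4$ its proof needs a correction. It counts the possible sizes of the intersections of a set with the slices of the grid $[N]^d$, and it lets each size range up to $N$, whereas a slice has $N^{d-1}$ points. With the full range, that argument gives the constant $\ell-2+o(1)$. Theorem~\ref{thm:lower} halves this constant for every $\ell\ge3$, and it beats the stated constant $5$ for $\ell\le11$. By Theorem~\ref{thm:partition}, for $\ell\ge13$ no analysis of those instances can give the constant $5$.

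One might hope to lower the exponent $1/d$ by using richer matroids than partition matroids. The next two theorems rule this out for broad classes.

\begin{theorem}\label{thm:two}
Suppose that $\ell-3$ of the matroids are explicitly given partition matroids, and one more is either an explicitly given partition matroid or sparse paving. The other two may be arbitrary. Then $\ell$-MI has a randomized algorithm with running time $2^{n-\Omega(N)}$.
\end{theorem}

\begin{theorem}\label{thm:linear}
Suppose that $M_1,\dots,M_{\ell-1}$ are given by matrices over a common field and $M_\ell$ is arbitrary. Then $\ell$-MI has a randomized algorithm that makes $2^{n-\Omega(N)}$ queries.
\end{theorem}

Theorem~\ref{thm:linear} covers any mixture of partition, laminar, graphic, cographic and transversal matroids. It bounds queries, the measure used in Theorem~\ref{thm:lower}, and makes no claim about time. Table~\ref{tab} summarizes the case $\ell=3$.

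\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Matroids & Saving achieved & Measure\\
\midrule
two partition, one arbitrary & $\frac12\sqrt n\log n-O(\sqrt n)$ & time\\
one partition or sparse paving, two arbitrary & $\Omega(\sqrt n)$ & time\\
two linear over one field, one arbitrary & $\Omega(\sqrt n)$ & queries\\
three arbitrary & $\Omega(\log^2 n)$, from \cite{DKS} & time\\
\bottomrule
\end{tabular}
\caption{In every row, Theorem~\ref{thm:lower} limits the saving to $\frac12\sqrt n\log n+O(\sqrt n)$.}\label{tab}
\end{table}

We have not been able to prove or refute a saving of $\Omega(N)$ for $\ell$ arbitrary matroids.

\subsubsection{Relation to Kernelization}

The general algorithm of \cite{DKS} combines monotone local search \cite{FGLS} with an algorithm of Huang and Ward \cite{HW}, whose kernel has size exponential in the rank $k$. Huang, Kakimura, Kobayashi and Terao \cite{HKKT} found polynomial kernels for several classes with one arbitrary matroid. For example, if the other matroids are transversal, they get size $\tilde O(k^\ell)$. Monotone local search turns this into a saving of $\tilde\Omega(n^{1/\ell})$. To our knowledge, this was the best available bound for the class of Theorem~\ref{thm:partition}.

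Whether arbitrary matroids admit a polynomial kernel is left open in \cite{HKKT}. Their kernels are \emph{reachable}: with probability at least $2/3$, a given feasible set can be moved into the kernel by exchanging its elements one at a time, in a prescribed order. We show that this approach cannot settle the general case.

\begin{theorem}\label{thm:barrier}
For every sufficiently large $k$ divisible by $8$, there are two matroids of rank $k$ with $m=\lfloor2^{k/24}\rfloor$ disjoint common bases $A_1,\dots,A_m$ and elements $a_v\in A_v$ such that $A_v$ is the only common basis containing $A_v-a_v$.
\end{theorem}

A reachable kernel for these matroids contains each $a_v$ with probability at least $2/3$, so its expected size is $2^{\Omega(k)}$. The theorem does not exclude kernels of other kinds.

\subsection{Matroid Classes}

A \emph{partition matroid} is given by a partition of $E$ into \emph{classes} and a target for each class, between zero and the size of the class. Its bases are the sets that meet every target exactly. A \emph{linear} matroid assigns vectors to the elements, and independence means linear independence.

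Two sets are \emph{adjacent} if one arises from the other by exchanging a single element. A matroid of rank $r$ is \emph{sparse paving} if no two of its dependent $r$-sets are adjacent. This is equivalent to the usual definition \cite{Bon}.

\subsection{Our Techniques}

Hiding a solution in a paving matroid is a classical idea \cite{JK,Lov80}, and placing it on a grid is due to \cite{DKS}. We keep that construction. The gain in Theorem~\ref{thm:lower} comes from concentration: the number of points that a random set has in a slice of size $s$ typically takes only $O(\sqrt s)$ values. The matching algorithm repeatedly removes a smallest class. Each removal fixes one such number, and the resulting savings add up to $\Lambda(n)-O(N)$ however irregular the partitions are.

Theorem~\ref{thm:two} rests on a dichotomy for two arbitrary matroids of rank $k$: either they have adjacent common bases, or all their common bases lie within $k^2$ elements.

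For Theorem~\ref{thm:linear} we run a local search on the common bases of the linear matroids. We show that it can only get stuck in a small family of flats of $M_\ell$, which can be found in advance. One ingredient is a tensor argument in the style of Lov\'asz \cite{Lov77} and Marx \cite{Marx}.

Theorem~\ref{thm:barrier} combines the random colouring of Erd\H{o}s \cite{Erd} with an uncrossing construction modelled on that of Balcan and Harvey \cite{BH}.

\paragraph{Organization.} Section~\ref{sec:prel} collects the tools we use. Sections~\ref{sec:lower} and~\ref{sec:partition} prove the matching lower and upper bounds. Section~\ref{sec:wide} treats the wider classes, and Section~\ref{sec:barrier} proves Theorem~\ref{thm:barrier}. Section~\ref{sec:disc} lists open problems.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.} Logarithms are binary, $[m]=\{1,\dots,m\}$, and implied constants may depend on $\ell$. We write $A+f$ for $A\cup\{f\}$ and $A-e$ for $A\setminus\{e\}$. For $s\ge1$ and every $j$ we use the standard bounds
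\begin{equation}\label{eq:central}
\binom sj\le 2^{s-1}\qquad\text{and}\qquad\binom sj\le\frac{2^s}{\sqrt{s+1}} .
\end{equation}
Given several partitions of $E$, a \emph{cell} is a nonempty intersection of one class from each.

\paragraph{Matroids.} We write $\rk$ for rank, $\cl$ for closure, $M/X$ for contraction and $M|Q$ for restriction. A \emph{flat} is a closed set. Ranks and closures can be computed with $O(n)$ queries. We assume that all input matroids have the same rank $r$, since otherwise the answer is ``no''.

The \emph{exchange graph} of a basis $B$ joins $e\in B$ to $f\notin B$ when $B-e+f$ is a basis.

\begin{lemma}[{\cite[Corollary 39.12a and Theorem 39.13]{Sch}}]\label{lem:exchange}
Let $B$ be a basis, let $|B'|=|B|$, and let $G$ be the subgraph of the exchange graph of $B$ induced by $B\triangle B'$. If $B'$ is a basis, then $G$ has a perfect matching. If $G$ has exactly one perfect matching, then $B'$ is a basis.
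\end{lemma}

\paragraph{Randomized algorithms.} Our algorithms always reject a ``no''-instance and accept a ``yes''-instance with probability at least $1/2$. We use monotone local search \cite{FGLS,DKS} in the following form, where cost means either time or queries.

\begin{lemma}\label{lem:sample}
Consider a class of instances that is closed under contracting a common independent set. Let $k\le n/4$ and $\alpha>0$. Suppose that its instances of rank $k$ on $n'$ elements, where $n/4+k\le n'\le n$, can be solved at cost $\binom{n'}{k}2^{-\alpha k}\poly(n)$. Then its instances on $n$ elements can be solved at cost $(2^{n-\alpha k}+2^{0.82n})\poly(n)$.
\end{lemma}

\begin{proof}
If $r\notin[n/4,3n/4]$, test all $\binom nr\le2^{0.82n}$ sets of size $r$. Otherwise put $n'=n-r+k$ and draw a uniformly random set $X$ of size $r-k$. If $X$ is independent in all the matroids, solve the instance obtained by contracting $X$. A fixed common basis contains $X$ with probability
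\[
p=\binom rk\Big/\binom n{r-k}=\binom{n'}k\Big/\binom nr .
\]
Thus $\lceil2/p\rceil$ trials accept a ``yes''-instance with probability at least $1-1/e$. Their total cost is $\binom nr2^{-\alpha k}\poly(n)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We first isolate the hiding argument used in \cite{DKS}.

\begin{lemma}\label{lem:hide}
Let $\cH$ be the family of common bases of $M_1,\dots,M_d$. Suppose that $|\cH|\ge2$ and that no two members of $\cH$ are adjacent. Then deciding $\ell$-MI for $M_1,\dots,M_d$ and an unknown sparse paving matroid requires $|\cH|/3$ queries, even with two-sided error $1/3$.
\end{lemma}

\begin{proof}
Since $|\cH|\ge2$, we have $0<r<n$. For $\cH'\subseteq\cH$, let the independent sets of $M(\cH')$ be all sets of size less than $r$ and all $r$-sets outside $\cH'$.

The exchange axiom needs checking only for independent $X,Y$ with $|X|=r-1$, $|Y|=r$ and $X\not\subseteq Y$. In that case $Y\setminus X$ has at least two elements. They give adjacent extensions of $X$, and at most one of these is in $\cH'$. Hence $M(\cH')$ is a sparse paving matroid. Its rank is $r$, because there are two adjacent $r$-sets.

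Taking $M_\ell=M(\cH)$ gives a ``no''-instance. For $B\in\cH$, taking $M_\ell=M(\cH\setminus\{B\})$ gives a ``yes''-instance whose oracle differs only at $B$. The acceptance probabilities on these two instances differ by at least $1/3$. So on the ``no''-instance the algorithm queries $B$ with probability at least $1/3$. Summing over $B\in\cH$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n$ is large. Put $m=\lceil N\rceil$ and let $E$ be any set of $n$ points of $[m]^d$. There are $u=dm$ slices $E_{j,i}=\{x\in E:x_j=i\}$, each of size at most $s=m^{d-1}$. The \emph{profile} of $X\subseteq E$ is the vector of the numbers $Y_{j,i}=|X\cap E_{j,i}|$.

Choose $X$ uniformly at random and let $\mu_{j,i}=\mathbb E\,Y_{j,i}$. Each $Y_{j,i}$ has variance at most $s/4$, so $\mathbb E\sum_{j,i}|Y_{j,i}-\mu_{j,i}|\le u\sqrt s/2$. By Markov's inequality, at least half of all sets $X$ satisfy
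\[
\sum_{j,i}\bigl|Y_{j,i}-\lfloor\mu_{j,i}\rfloor\bigr|\le R,\qquad\text{where } R=\lfloor u(\sqrt s+1)\rfloor .
\]
The number of vectors in $\mathbb Z^u$ with $1$-norm at most $R$ is at most
\[
2^u\binom{R+u}{u}\le\bigl(2e(\sqrt s+2)\bigr)^u\le(17\sqrt s)^u .
\]
Hence there is a profile for which the family $\cH$ of all sets with that profile satisfies
\[
\log|\cH|\ \ge\ n-1-dm\Bigl(\frac{d-1}{2}\log m+\log17\Bigr)\ \ge\ n-\Lambda(n)-O(N).
\]
The last step uses $m\le N+1$ and $d\log N=\log n$.

For $j\in[d]$, let $M_j$ be the partition matroid with classes $E_{j,1},\dots,E_{j,m}$ and with targets given by this profile. The common bases of $M_1,\dots,M_d$ are exactly the members of $\cH$. If $B$ and $B-e+f$ have the same profile, then $e$ and $f$ agree in every coordinate. So no two members of $\cH$ are adjacent, and Lemma~\ref{lem:hide} applies.
\end{proof}

\section{A Matching Algorithm}\label{sec:partition}

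We begin with partitions that separate all the elements.

\begin{lemma}\label{lem:peel}
Consider $d$ partitions of an $n$-element set in which every cell is a singleton, and an integer target for each class. All sets that meet every target exactly can be listed in time $2^{n-\Lambda(n)+O(N)}$.
\end{lemma}

\begin{proof}
Split the ground set into blocks $D_1,\dots,D_q$ as follows. In step $a$, consider the classes of all $d$ partitions that still contain an unremoved element, and choose a class $K_a$ with the fewest. Let $D_a$ consist of the unremoved elements of $K_a$, and remove them. Put $s_a=|D_a|$.

Suppose that $x$ elements remain before step $a$. They lie in distinct cells, so in some partition they occupy at least $x^{1/d}$ classes. Therefore
\begin{equation}\label{eq:block}
s_a\le x^{1-1/d}.
\end{equation}

Build a set $X$ block by block. We have $D_a\subseteq K_a\subseteq D_1\cup\dots\cup D_a$. Hence the earlier choices and the target of $K_a$ determine $|X\cap D_a|$. Branch over all subsets of $D_a$ of that size, and check all the targets at the end. By \eqref{eq:central}, each level of the search tree has at most $2^{n-\sigma}$ nodes, where
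\[
\sigma=\sum_{a=1}^q s_a\,g(s_a)\qquad\text{and}\qquad g(s)=\frac{\log(s+1)}{2s}.
\]

It remains to show that $\sigma\ge\Lambda(n)-O(N)$, and we may assume that $n$ is large. The function $g$ is positive and decreasing on $(0,\infty)$. Number the elements $n,n-1,\dots,1$ in order of removal, and put $b=n^{1-1/d}$. Suppose that element $y$ lies in a block removed when $x$ elements remain. By \eqref{eq:block} we have $x\le y+b$, so this block has size at most $(y+b)^{1-1/d}$. Consequently,
\[
\sigma\ \ge\ \sum_{y=1}^n g\bigl((y+b)^{1-1/d}\bigr)
\ \ge\ \int_{b+1}^{n}g\bigl(z^{1-1/d}\bigr)\,\mathrm dz
\ \ge\ \int_{b+1}^{n}\frac{d-1}{2d}\,z^{1/d-1}\log z\,\mathrm dz .
\]
The last integrand has the antiderivative $\Lambda(z)-\frac{d(d-1)}2z^{1/d}\log e$. Since $\Lambda(b+1)=O(N)$, we obtain $\sigma\ge\Lambda(n)-O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Whether $X$ is a common basis of the $d$ partition matroids depends only on its \emph{count vector} $(|X\cap Q|)_Q$, where $Q$ ranges over the cells. The sets with a given count vector are the bases of one partition matroid. So two-matroid intersection decides in polynomial time whether one of them is a basis of $M_\ell$. It therefore suffices to list the count vectors that meet all the targets.

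Let $t$ be the number of singleton cells. A cell of size $s\ge2$ has $s+1\le3^{s/2}\le2^{0.8s}$ possible counts. Enumerate the at most $2^{0.8(n-t)}$ choices of counts on these larger cells. For each choice, subtract the counts from the targets and apply Lemma~\ref{lem:peel} to the $t$ singleton cells. Writing $\Lambda(0)=0$, the total saving is at least
\[
0.2(n-t)+\Lambda(t)-O(N).
\]
We have $\Lambda'(z)\le0.2$ for all $z$ above a constant, so $\Lambda(n)-\Lambda(t)\le0.2(n-t)+O(1)$. The saving is thus at least $\Lambda(n)-O(N)$.
\end{proof}

\section{Beyond Partition Matroids}\label{sec:wide}

\subsection{Two Arbitrary Matroids}

Lemma~\ref{lem:hide} needs many common bases, no two of them adjacent. For two matroids this is restrictive, whatever the matroids are.

\begin{lemma}\label{lem:cycle}
Given two matroids of rank $k$, one can find in polynomial time either two adjacent common bases, or a set of at most $k^2$ elements that contains every common basis.
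\end{lemma}

\begin{proof}
Find a common basis $B$, and return the empty set if there is none. Form a digraph on $E$. For $e\in B$ and $f\notin B$, include the arc $e\to f$ if $B-e+f$ is a basis of the first matroid, and the arc $f\to e$ if it is a basis of the second.

Let $U$ be the set of elements outside $B$ that lie on a directed cycle. If $B'$ is a common basis, the two perfect matchings given by Lemma~\ref{lem:exchange} cover $B\triangle B'$ by directed cycles. Thus $B'\subseteq B\cup U$.

Let $f\in U$, and let
\[
f=f_0\to e_1\to f_1\to\dots\to e_s\to f_s=f
\]
be a shortest cycle through $f$, with vertex set $Z$. For $1\le a<b\le s$ there is no arc $e_a\to f_b$ and no arc $f_{a-1}\to e_b$, since either would give a shorter cycle through $f$. So each of the two exchange graphs induces on $Z$ a triangular bipartite graph, with exactly one perfect matching. By Lemma~\ref{lem:exchange}, $B\triangle Z$ is a common basis.

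Fix one shortest cycle for each $f\in U$, and call $(e_1,e_s)$ the \emph{label} of $f$. If some cycle has $s=1$, then $B$ and $B\triangle Z$ are adjacent and we are done. Otherwise there are at most $k(k-1)$ possible labels. If all labels are distinct, then $|B\cup U|\le k^2$ and we return $B\cup U$.

Finally, suppose that $f\ne f'$ have the same label $(e,e')$. Let $W$ be a shortest path from $e$ to $e'$, and let $w$ be its length. The shortest cycles through $f$ and through $f'$ both have length $w+2$. Neither $f$ nor $f'$ lies on $W$, since its arc to $e$ would close a shorter cycle. So adding $f$ to $W$ gives a shortest cycle through $f$, and likewise for $f'$. The two resulting common bases differ only in $f$ and $f'$, so they are adjacent.
\end{proof}

\begin{lemma}\label{lem:sparse}
If one of three matroids is sparse paving, then $3$-MI can be solved in randomized time $2^{n-\Omega(\sqrt n)}$.
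\end{lemma}

\begin{proof}
Sparse paving matroids are closed under minors. On an instance of rank $k$, apply Lemma~\ref{lem:cycle} to the other two matroids. If it returns adjacent common bases, then one of them is a basis of the sparse paving matroid, and we accept. Otherwise we test at most $\binom{k^2}{k}\le(ek)^k$ sets.

Take $k=\lfloor\sqrt n/5\rfloor$. For $n'\ge n/4$ we have $\binom{n'}k\ge(n/4k)^k\ge(25k/4)^k\ge2^k(ek)^k$. Now apply Lemma~\ref{lem:sample} with $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $p\in\{d-1,d-2\}$ be the number of explicitly given partition matroids in the hypothesis. If one of them has at least $N$ nonempty classes, then by \eqref{eq:central} it has at most $2^{n-N}$ bases, and we test them all. Otherwise the $p$ partitions have a cell $Q$ with $|Q|\ge n/N^p=N^{d-p}$. If $p=0$, we take $Q=E$.

Enumerate the $2^{n-|Q|}$ possibilities for the part $X$ of a solution outside $Q$. Whether $X\cup Y$ is a basis of all $p$ partition matroids is the same for every $Y\subseteq Q$ of size $r-|X|$. Discard $X$ unless such sets $Y$ exist and pass this test. Also discard $X$ unless, in each remaining matroid $M_i$, the set $X$ is independent and $X\cup Q$ has rank $r$. A surviving $X$ extends to a solution exactly when the remaining minors $(M_i/X)|Q$ have a common basis.

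If $p=d-1$, two minors remain. We decide this in polynomial time, and $|Q|\ge N$. If $p=d-2$, three minors remain and one is sparse paving. Lemma~\ref{lem:sparse} takes time $2^{|Q|-\Omega(\sqrt{|Q|})}$, and $|Q|\ge N^2$. In both cases the total time is $2^{n-\Omega(N)}$.
\end{proof}

\subsection{Linear Matroids and One Arbitrary Matroid}

In this subsection all matroids have rank $k$, and $M_1,\dots,M_d$ are given by matrices over a field $\mathbb F$. The family $\cA$ of their common bases is therefore known without any queries. Rank, closure, dependence and circuits refer to $M_\ell$. For $e\in A\in\cA$ and $Z\subseteq E$, define
\begin{align*}
P(A,e)&=\{f\notin A: A-e+f\in\cA\},\\
T(Z)&=\{e\notin Z: P(A,e)\subseteq Z\text{ for some }A\in\cA\text{ with }e\in A\}.
\end{align*}

\begin{lemma}\label{lem:tensor}
For every $Z\subseteq E$ we have $|T(Z)|\le k^d$.
\end{lemma}

\begin{proof}
Let $v_i(x)\in\mathbb F^k$ represent $x$ in $M_i$, and put $w(x)=v_1(x)\otimes\dots\otimes v_d(x)$. For $e\in T(Z)$, fix a set $A$ as in the definition. Let $u_i$ be a nonzero linear functional that vanishes on $v_i(A-e)$, and put $\phi_e=u_1\otimes\dots\otimes u_d$.

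Then $\phi_e(w(x))=\prod_iu_i(v_i(x))$ is nonzero exactly when $x\in P(A,e)+e$. Since $P(A,e)\subseteq Z$, the only such $x$ in $T(Z)$ is $e$. Hence the vectors $w(e)$, for $e\in T(Z)$, are linearly independent in a space of dimension $k^d$.
\end{proof}

The \emph{local search} replaces $A\in\cA$ by an adjacent member of $\cA$ of larger rank for as long as possible. Call $A$ \emph{stuck} if it is dependent and has no such neighbour. From now on let $k=4h$ for a positive integer $h$.

\begin{lemma}\label{lem:stuck}
Suppose that $A$ is stuck and contains a circuit of size greater than $2h$. Then $F=\cl(A)$ has rank less than $k$, and at least one of the following holds.
\begin{enumerate}
\item[(a)] $F$ has at least $2^h$ bases.
\item[(b)] Some basis of $F$ contains disjoint sets $J,J'$ with $|J'|=h$ and $J'\subseteq T(\cl(J))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank bound holds because $A$ is a dependent $k$-set. Let $C$ be the circuit, let $P=\bigcup_{e\in C}P(A,e)$, and let $J$ be a maximal independent subset of $P$. For $e\in C$ we have $\cl(A-e)=F$, so replacing $e$ by an element outside $F$ would raise the rank. As $A$ is stuck, $P\subseteq F\setminus A$.

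Suppose that $|J|\ge h$. Every subset of $J$ extends to a basis of $F$ using elements of $A$. Since $J\cap A=\emptyset$, these bases are distinct, and (a) holds.

Suppose that $|J|<h$. As $\rk(C)\ge2h$, there is an $h$-set $J'\subseteq C$ such that $J\cup J'$ is independent. Each $e\in J'$ lies outside $\cl(J)$ and satisfies $P(A,e)\subseteq P\subseteq\cl(J)$. Hence $J'\subseteq T(\cl(J))$. Extending $J\cup J'$ to a basis of $F$ gives (b).
\end{proof}

\begin{lemma}\label{lem:queries}
An instance of rank $k=4h$ on $n'$ elements with $k^d\le2^{-9}(n'-k)$ can be solved with $\binom{n'}k2^{-h}\poly(n')$ queries.
\end{lemma}

\begin{proof}
Put $q=\binom{n'}k2^{-h}$. The algorithm has four steps.
\begin{enumerate}
\item Query every set of size at most $2h$.
\item For each $j<k$, record the closures of $\lceil2n'q\rceil$ uniformly random $j$-sets, drawn independently.
\item For every set $I$ with $|I|<3h$, every $J\subseteq I$ and every $h$-set $J'\subseteq T(\cl(J))$, record $\cl(I\cup J')$.
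\item Call $A\in\cA$ \emph{excluded} if it has a dependent subset of size at most $2h$ or lies in a recorded flat. If every member of $\cA$ is excluded, reject. Otherwise run the local search from a member $A_0$ that is not excluded, and accept exactly when it reaches a basis of $M_\ell$.
\end{enumerate}

\begin{claim}
The algorithm makes $q\cdot\poly(n')$ queries.
\end{claim}
\begin{proof}
This is immediate for Steps 2 and 4. The identity $\binom{n'}{3h}\binom{n'-3h}{h}=\binom{n'}{k}\binom kh$ gives
\[
\binom{n'}{3h}\binom{k^d}{h}\ \le\ \binom{n'}k\,2^{4h}\Bigl(\frac{k^d}{n'-3h}\Bigr)^h\ \le\ \binom{n'}k\,2^{-5h}.
\]
By Lemma~\ref{lem:tensor}, Step 3 considers at most $k\binom{n'}{3h}2^{3h}\binom{k^d}h\le kq$ triples. The same bound covers the pairs $(I,J)$ and the sets of Step 1.
\end{proof}

\begin{claim}
The algorithm rejects every ``no''-instance, and it accepts a ``yes''-instance with probability at least $1/2$.
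\end{claim}
\begin{proof}
The algorithm accepts only when it holds a solution, which proves the first assertion.

Consider a flat of rank $j<k$ with at least $2^h$ bases. A random $j$-set is one of these bases with probability at least $2^h/\binom{n'}j\ge1/q$. There are at most $2^{n'}$ flats, so with probability at least $1-2^{n'}e^{-2n'}\ge1/2$, Step 2 records all flats of this kind. Assume that this happens. Step 3 records every flat of rank less than $k$ that satisfies (b) of Lemma~\ref{lem:stuck}.

Every recorded flat has rank less than $k$, so a solution is never excluded. On a ``yes''-instance the local search therefore starts from some $A_0$. In a step from $A$ to $A'=A-e+f$ the rank rises, so $\rk(A-e)=\rk(A)$ and $f\notin\cl(A)$. It follows that $\cl(A)\subseteq\cl(A')$ and that every circuit in $A'$ is contained in $A$.

Suppose that the search ends at a stuck set $A$. Any circuit in $A$ lies in $A_0$, so it has size greater than $2h$. By Lemma~\ref{lem:stuck}, $\cl(A)$ was recorded. But $A_0\subseteq\cl(A)$, and $A_0$ is not excluded. This contradiction shows that the search reaches a basis.
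\end{proof}
The two claims prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume that $n$ is large. Let $k$ be the largest multiple of $4$ with $k^d\le2^{-11}n$, so that $k=\Theta(N)$. Representability over $\mathbb F$ is preserved by contraction, and Lemma~\ref{lem:queries} applies whenever $n'\ge n/4+k$. The theorem follows from Lemma~\ref{lem:sample} with $\alpha=1/4$.
\end{proof}

\section{An Obstacle for General Matroids}\label{sec:barrier}

Linearity was used only in Lemma~\ref{lem:tensor}. The following construction has $|T(\emptyset)|=2^{\Omega(k)}$, already for two matroids.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Write $k=8s$, so that $m=\lfloor2^{s/3}\rfloor$. Let $E$ be the disjoint union of $k$-sets $A_1,\dots,A_m$, and choose $a_v\in A_v$. For each $v\in[m]$ and $x\notin A_v$, choose a colour $c(v,x)\in\{1,2\}$ uniformly and independently. For $i\in\{1,2\}$ and $U\subseteq[m]$, put
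\[
H_i(v)=(A_v-a_v)\cup\{x\notin A_v:c(v,x)=i\},\qquad H_i(U)=\bigcap_{v\in U}H_i(v),
\]
where $H_i(\emptyset)=E$. For large $s$, some colouring satisfies the following for both values of $i$.
\begin{enumerate}
\item[(i)] $|H_i(U)|<s$ whenever $|U|\ge s$.
\item[(ii)] $|H_i(v)\cap A_u|\le6s$ whenever $u\ne v$.
\end{enumerate}
Indeed, if $|U|=s$, a given $s$-set lies in $H_i(U)$ with probability at most $2^{-s(s-1)}$. So (i) fails with probability at most $2m^s(mk)^s2^{-s(s-1)}=o(1)$. By Hoeffding's inequality, (ii) fails with probability at most $2m^2e^{-s}=o(1)$.

Fix such a colouring. Declare $X$ independent in $M_i$ if
\begin{equation}\label{eq:indep}
|X\cap H_i(U)|\le k-|U|\qquad\text{for all }U\subseteq[m]\text{ with }|U|\le2s .
\end{equation}

\begin{claim}
$M_i$ is a matroid.
\end{claim}
\begin{proof}
The family contains $\emptyset$ and is closed under subsets. Fix an independent set $X$, and call $U$ \emph{tight} if $|U|\le 2s$ and \eqref{eq:indep} holds with equality. By (i), a tight set has fewer than $s$ members. For tight $U$ and $U'$ we have $H_i(U\cap U')\supseteq H_i(U)\cup H_i(U')$ and $H_i(U\cup U')=H_i(U)\cap H_i(U')$. Therefore
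\[
|X\cap H_i(U\cap U')|+|X\cap H_i(U\cup U')|\ \ge\ 2k-|U|-|U'|\ =\ (k-|U\cap U'|)+(k-|U\cup U'|).
\]
Since $|U\cup U'|\le2s$, condition \eqref{eq:indep} bounds both terms on the left. Hence $U\cap U'$ is tight.

Now let $Y$ be independent with $|Y|>|X|$, and suppose that no $y\in Y\setminus X$ extends $X$. Each such $y$ lies in $H_i(U)$ for some tight $U$. The intersection $U_0$ of these tight sets is tight, and $H=H_i(U_0)$ contains $Y\setminus X$. Thus $|Y\cap H|\le k-|U_0|=|X\cap H|$ and $Y\setminus H\subseteq X\setminus H$. This gives $|Y|\le|X|$, a contradiction.
\end{proof}

Each $A_u$ satisfies \eqref{eq:indep} with equality for $U=\emptyset$ and $U=\{u\}$. For every other $U$ it satisfies \eqref{eq:indep} by (ii), because $6s\le k-|U|$. So both matroids have rank $k$, and each $A_u$ is a common basis. Finally, if $f\notin A_v$ and $i=c(v,f)$, then the $k$-set $A_v-a_v+f$ lies in $H_i(v)$ and is dependent in $M_i$.
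\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

We have improved the lower bound for $\ell$-MI and determined the optimal saving, up to $O(N)$, when all matroids but one are partition matroids. Three questions remain.

\paragraph{Arbitrary matroids.} The optimal saving in general lies between $\Omega(\log^2n)$ and $\Lambda(n)+O(N)$. Is it polynomial in $n$? By Theorem~\ref{thm:linear}, a query lower bound with an exponent below $1/(\ell-1)$ cannot use $\ell-1$ known matroids that are linear over one field. For $\ell=3$, by Theorem~\ref{thm:two}, it cannot use a known partition matroid or a sparse paving matroid at all.

\paragraph{The logarithmic factor.} On the classes of Theorems~\ref{thm:two} and~\ref{thm:linear}, the optimal saving in queries is between $\Omega(N)$ and $O(N\log n)$. Are partition matroids the hardest case in these classes?

\paragraph{From queries to time.} The algorithm of Lemma~\ref{lem:queries} looks for a set that is not excluded by exhaustive search. Can this step be made fast enough to give running time $2^{n-\Omega(N)}$?

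\begin{thebibliography}{HKKT26}

\bibitem[BH18]{BH} M.-F. Balcan and N. J. A. Harvey. Submodular functions: learnability, structure, and optimization. \emph{SIAM J. Comput.}, 47(3), 2018.

\bibitem[Bon10]{Bon} J. E. Bonin. Sparse paving matroids, basis-exchange properties, and cyclic flats. arXiv:1011.1010, 2010.

\bibitem[DKS24]{DKS} I. Doron-Arad, A. Kulik and H. Shachnai. You (almost) can't beat brute force for 3-matroid intersection. arXiv:2412.02217, 2024.

\bibitem[Erd47]{Erd} P. Erd\H{o}s. Some remarks on the theory of graphs. \emph{Bull. Amer. Math. Soc.}, 53, 1947.

\bibitem[FGLS19]{FGLS} F. V. Fomin, S. Gaspers, D. Lokshtanov and S. Saurabh. Exact algorithms via monotone local search. \emph{J. ACM}, 66(2), 2019.

\bibitem[HKKT26]{HKKT} C.-C. Huang, N. Kakimura, Y. Kobayashi and T. Terao. Polynomial kernels with reachability for weighted $d$-matroid intersection. arXiv:2603.17345, 2026.

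\bibitem[HW23]{HW} C.-C. Huang and J. Ward. FPT-algorithms for the $\ell$-matchoid problem with a coverage objective. \emph{SIAM J. Discrete Math.}, 37(2), 2023.

\bibitem[JK82]{JK} P. M. Jensen and B. Korte. Complexity of matroid property algorithms. \emph{SIAM J. Comput.}, 11(1), 1982.

\bibitem[Lov77]{Lov77} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press, 1977.

\bibitem[Lov80]{Lov80} L. Lov\'asz. Matroid matching and some applications. \emph{J. Combin. Theory Ser. B}, 28(2), 1980.

\bibitem[Mar09]{Marx} D. Marx. A parameterized view on matroid optimization problems. \emph{Theoret. Comput. Sci.}, 410(44), 2009.

\bibitem[Sch03]{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}
\end{document}
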